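\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Ex}[theorem]{Example}
\newtheorem{Rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}

\begin{document}
\begin{center}
{\Large Pfaff's Problem for Smooth Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.5cm\noindent
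{\bf Keywords}: Pfaffian systems, integral manifolds, Cartan--K\"ahler theory, Nash--Moser theorem
\vskip 0.25cm\noindent
{\bf 2020 Mathematics subject classification}: 58A17, 58A15, 58A30, 58C15

\begin{abstract}
A real analytic system of $c$ Pfaffian equations in $N$ variables has integral manifolds of dimension $\lfloor N/(c+1)\rfloor$. This paper studies the same problem for $C^\infty$ systems. We show that, unless $c+1$ divides $N$, this number is exactly the largest dimension of an integral manifold of a generic smooth system. We then prove that \emph{every} smooth system has integral manifolds of dimension $\lfloor N/(2c+1)\rfloor-c(c+1)$, which is asymptotically within a factor of two of the best possible. Finally, we show that any smooth exterior differential system, with boundedly many generators of bounded positive degree, has integral manifolds whose dimension tends to infinity with $N$.
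\end{abstract}

\section{Introduction}

Pfaff's problem asks for submanifolds of $\R^N$, of the largest possible dimension, on which given 1-forms $\theta^1,\ldots,\theta^c$ vanish. A $k$-dimensional submanifold is described by $N-k$ functions, and these have to satisfy $kc$ equations, so the expected condition for existence is
\begin{equation}\label{eq:count}
N\geq k(c+1).
\end{equation}
For real analytic forms this condition is sufficient, by the work of Biermann, \cite{Bi}, and Cartan, \cite{Ca}. Cartan integrates a sequence of initial value problems with the Cauchy--Kovalevskaya theorem. That method is not available for smooth forms, and Lewy's example, \cite{Le}, shows that a smooth determined system can fail to have local solutions.

We know of two general results in the smooth category. Applying Darboux's theorem to one form after another gives integral manifolds of dimension $\lfloor N/2^c\rfloor$. Gromov, \cite[\S4.2]{G96}, used Nash's implicit function theorem to integrate the so-called regular integral elements; see also \cite{Pa}. A generic system has such elements of dimension $k$ precisely when $N\geq k(c+1)+c$, while a particular system need not have any. Thus two questions remain. Does a generic system have integral manifolds in the range between \eqref{eq:count} and Gromov's inequality? And how much of the Biermann--Cartan theorem holds for an arbitrary smooth system?

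We answer the first question affirmatively whenever \eqref{eq:count} is strict (Theorem \ref{thm:generic}). This determines the largest dimension of an integral manifold of a generic system for all residues of $N$ modulo $c+1$ but one, whereas regular elements determine it for only one residue. For the second question we prove that
\[
N\geq (2c+1)k+2c^2(c+1)
\]
suffices with no hypothesis on the forms (Theorem \ref{thm:all}), so that the exponential loss in $c$ becomes a linear one. The method also gives an existence theorem for arbitrary smooth forms of higher degree (Theorem \ref{thm:higher}). In each case we obtain local foliations by integral manifolds. We do not recover the analytic theorem in full: the generic case $N=k(c+1)$ is left undecided, and we do not know whether $2c+1$ can be lowered to $c+1$ for arbitrary systems.

Section \ref{sec:frames} constructs formal solutions, explains when they can be corrected to smooth ones, and treats generic systems. The analysis there follows Gromov, \cite{G86,G96}. Section \ref{sec:all} contains the main new step: a system with no regular integral element of dimension $k$ has a subsystem whose Cauchy characteristics have small codimension. The Appendix proves the version of Gromov's theorem on underdetermined linear operators that we need.

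\section{Pfaffian systems and integral frames}\label{sec:frames}

All our results are local, and all objects are real and $C^\infty$ unless otherwise stated.

\subsection{Systems with parameters}

We shall repeatedly restrict forms to the leaves of a foliation, so we allow parameters from the start. A \emph{system in $N$ variables} is a finite collection of differential forms of positive degree in $x\in\R^N$, whose coefficients are smooth functions on an open set $\Omega$ of points $(x,y)$. The parameters $y$ may be absent, and $d$ acts only on $x$. An \emph{integral manifold} is a submanifold of a slice $y=\text{constant}$ to which all the forms pull back as zero.

\begin{definition}
A system is \emph{$k$-integrable} if every nonempty open subset of $\Omega$ contains a nonempty open set that is smoothly foliated by $k$-dimensional integral manifolds.
\end{definition}

\begin{Rem}\label{rem:leaves}
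Suppose that an open set is foliated by $N'$-dimensional integral manifolds of some of the forms. In a foliation chart, the other forms restrict to a system in $N'$ variables, with the transverse coordinates as parameters. Its integral manifolds are integral manifolds of the original system.
\end{Rem}

Let $\theta=(\theta^1,\ldots,\theta^c)$, $c\geq1$, be pointwise independent 1-forms, viewed as one $\R^c$-valued form, and let $H=\ker\theta\subset\R^N$. A \emph{$j$-frame} is any $j$-tuple $e=(e_1,\ldots,e_j)$ of vectors in one fiber of $H$. It is \emph{integral} if $d\theta(e_i,e_l)=0$ for all $i,l$. It is \emph{regular} if its \emph{polar map}
\[
H\to(\R^c)^j,\qquad v\mapsto\big(d\theta(v,e_1),\ldots,d\theta(v,e_j)\big),
\]
is onto. The vectors of a regular frame are independent, and its subframes are regular. The empty frame counts as regular.

\begin{definition}
A $k$-frame is \emph{admissible} if it is integral, its vectors are independent, and $(e_1,\ldots,e_{k-1})$ is regular.
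\end{definition}

An admissible frame extends to a smooth field of admissible frames near its base point. Indeed, once $e_1,\ldots,e_{i-1}$ have been extended, the kernels of their polar maps form a vector bundle, and we extend $e_i$ as a section of it.

\subsection{Formal and smooth solutions}

Let $t=(t_1,\ldots,t_k)$ and $\partial_i=\partial/\partial t_i$. We write $O(t^r)$ for a function or form whose coefficients have no terms of degree less than $r$.

\begin{lemma}\label{lem:formal}
Let $e$ be an admissible $k$-frame at $x$. Choose a right inverse $X$ of $\theta_x$ and a right inverse $S$ of the polar map of $(e_1,\ldots,e_{k-1})$. There is a formal power series
\[
\hat f=x+\textstyle\sum t_ie_i+O(t^2)\qquad\text{with}\qquad \hat f^*\theta=0,
\]
each of whose coefficients is a universal polynomial in $x,e,X,S$ and finitely many Taylor coefficients of $\theta$ at $x$. If $x+\sum t_ie_i$ is already a solution, then $\hat f$ equals it.
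\end{lemma}

\begin{proof}
If $u=O(t^{r+1})$ with $r\geq1$, then
\begin{equation}\label{eq:lin}
(f+u)^*\theta=f^*\theta+\cL_fu+O(t^{2r+1}),\qquad
\cL_fu:=d\big(\theta_f(u)\big)+(d\theta)_f(u,df).
\end{equation}
Start with $f=x+\sum t_ie_i$. Then $f^*\theta=O(t)$, and its linear part is closed because $e$ is integral. Write this part as $dh$, with $h$ homogeneous quadratic. Replacing $f$ by $f-Xh$ gives $f^*\theta=O(t^2)$.

Now suppose that $f^*\theta=\sum g_i\,dt_i+O(t^{r+2})$, where $r\geq1$ and the $g_i$ are homogeneous of degree $r+1$. We look for homogeneous polynomials $v$, of degree $r+1$ with values in $H_x$, and $a$, of degree $r+2$ with values in $\R^c$, such that
\[
\partial_ia+(d\theta)_x(v,e_i)=-g_i,\qquad 1\leq i\leq k.
\]
The first $k-1$ equations are solved by $v=-S\big((g_i+\partial_ia)_{i<k}\big)$. The last one then reads $\partial_ka=\sum_{i<k}A_i\partial_ia+g'$, with constant matrices $A_i$ and a known homogeneous $g'$. Comparing powers of $t_k$ gives a unique homogeneous solution with $a=0$ on $t_k=0$.

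We have $\theta_f(v)=O(t^{r+2})$. Let $b$ be its part of degree $r+2$ and put $u=v+X(a-b)$. Then $\theta_f(u)=a+O(t^{r+3})$, and \eqref{eq:lin} gives $(f+u)^*\theta=O(t^{r+2})$. The orders of the successive corrections tend to infinity. Each correction is polynomial in the data, and is zero if the error is zero.
\end{proof}

To pass to smooth solutions we use the following form of the Nash--Moser theorem, \cite[Part III, Theorem 1.1.3]{Ha}: a smooth tame map between tame Fr\'echet spaces, whose derivative has a smooth tame family of right inverses, is locally surjective. Smooth vector-valued functions on a closed ball form a tame space, and nonlinear differential operators are smooth tame maps, \cite[Part II]{Ha}. The next lemma is a version of Gromov's local solvability theorem, \cite[\S2.3]{G86}.

\begin{lemma}\label{lem:NM}
Let $P$ be a smooth nonlinear differential operator in $t$, depending smoothly on parameters $\sigma$. Let $\hat u$ be a formal power series in $t$, with coefficients smooth near $\sigma=0$, such that $P(\hat u)=0$. Suppose that the linearization of $P$ at $u$ has a right inverse which is a linear differential operator, with coefficients that are smooth functions of $\sigma$ and a finite jet of $u$, defined near the jet of $\hat u$ at the origin. Then $P(u)=0$ has smooth solutions $u(t,\sigma)$ near the origin whose $1$-jet there is arbitrarily close to that of $\hat u$.
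\end{lemma}

\begin{proof}
By Borel's lemma, $\hat u$ is the Taylor series along $t=0$ of a smooth $u_0$. Fix a small closed ball $B$ about the origin. The Nash--Moser theorem applies on every sufficiently small neighborhood $\mathcal U$ of $u_0$ in $C^\infty(B)$, so $P(\mathcal U)$ is a neighborhood of $P(u_0)$. Let $\chi(t)$ have compact support and equal $1$ near $0$. Since $P(u_0)$ vanishes to infinite order along $t=0$, we have $\chi(t/\varepsilon)P(u_0)\to0$ in $C^\infty(B)$ as $\varepsilon\to0$. For small $\varepsilon$ there is therefore a $u\in\mathcal U$ with $P(u)=(1-\chi(t/\varepsilon))P(u_0)$, and this vanishes near the origin.
\end{proof}

\begin{proposition}\label{prop:solve}
Let $e$ be an admissible $k$-frame at $(x_0,y_0)$, and let $\hat f$ be given by Lemma \ref{lem:formal}. Suppose that $\cL_f$ has a right inverse as in Lemma \ref{lem:NM}, for $y$ near $y_0$ and jets of $f$ near that of $\hat f$. Then every neighborhood of $(x_0,y_0)$ contains a nonempty open set foliated by $k$-dimensional integral manifolds. The hypothesis holds if $e$ is regular.
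\end{proposition}

\begin{proof}
Extend $e,X,S$ smoothly, and let $s\in\R^{N-k}$ parametrize an affine subspace through $x_0$ transverse to the span of $e$. Applying Lemma \ref{lem:formal} at its points gives a formal solution depending smoothly on $\sigma=(s,y-y_0)$. Lemma \ref{lem:NM} gives a smooth $f(t,s,y)$ with $\theta_f(\partial_if)=0$, such that $(t,s,y)\mapsto(f,y)$ is a local diffeomorphism into the given neighborhood. The images of the $t$-planes are the required leaves.

If $e$ is regular, then $u\mapsto (d\theta)_f(u,df)$ maps $H_f$ onto $(\R^c)^k$ for all nearby $1$-jets of $f$. This map is the restriction of $\cL_f$ to sections of $H$, so $\cL_f$ has a right inverse of order zero.
\end{proof}

The regular case of this proposition is the theorem of Gromov mentioned in the introduction.

\subsection{Generic systems}

When $k(c+1)<N<k(c+1)+c$ there are no regular integral $k$-frames, because the kernel of the polar map would have dimension $N-c-kc<k$. We shall instead invert $\cL_f$ by an operator of high order. Consider the linear operators
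\begin{equation}\label{eq:L}
L(a,w)=\partial_ka+\sum_{i<k}A_i(t)\,\partial_ia+B(t)\,a+b(t)\,w,
\end{equation}
where $a$ and $b$ are $\R^c$-valued, $w$ is scalar, and $A_i,B$ are $c\times c$ matrices. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:linear}
There is a nonzero polynomial $\Delta$ in a finite jet of $(A_i,B,b)$ with the following property. Wherever $\Delta\neq0$, the operator $L$ has a right inverse which is a differential operator, whose coefficients are universal polynomials in $1/\Delta$ and a finite jet of $(A_i,B,b)$.
\end{lemma}

\begin{theorem}\label{thm:generic}
Let $\Omega\subset\R^N$ be open and $1\leq c<N$. For $\theta$ in a residual subset of the space of $c$-tuples of smooth $1$-forms on $\Omega$, the following hold for all $k\geq1$.
\begin{enumerate}
\item If $N>k(c+1)$, then $\theta$ is $k$-integrable.
\item If $N<k(c+1)$, then $\theta$ has no smooth $k$-dimensional integral manifold.
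\end{enumerate}
In particular, if $c+1$ does not divide $N$, the largest dimension of a smooth integral manifold of $\theta$ is $\lfloor N/(c+1)\rfloor$.
\end{theorem}

\begin{proof}
For part 1, name the coordinates of $\R^N$
\[
t\in\R^k,\qquad a\in\R^c,\qquad p_1,\ldots,p_{k-1}\in\R^c,\qquad w\in\R,\qquad z\in\R^{N-k(c+1)-1}.
\]
We first make the choices in Lemma \ref{lem:formal} by rational formulas, assuming that the matrices to be inverted are invertible. Let $X=\partial_a\circ\theta(\partial_a)^{-1}$, so that $\Pi=\mathrm{id}-X\theta$ projects onto $H$. Put $Y=\Pi\partial_p:(\R^c)^{k-1}\to H$ and $Z=\Pi\partial_w$. Define successively
\[
e_i=\Pi\partial_{t_i}+\sum_{l<i}(\Pi\partial_{p_l})\,q_{il},\qquad q_{il}\in\R^c,
\]
by solving the square linear system $d\theta(e_i,e_l)=0$, $l<i$. Let $S$ be the right inverse of the polar map of $(e_1,\ldots,e_{k-1})$ with values in the image of $Y$. The frame $e$ is admissible, and the coefficients of $\hat f-x$ are rational functions of the jet of $\theta$ at the base point $x$.

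To solve $\cL_fu=\sum g_i\,dt_i$, for any $f$ with $1$-jet near that of $\hat f$, we take $u=Xa+Yp+Zw$, where $a,p,w$ now denote unknown functions of $t$. The equations are
\[
\partial_ia+d\theta(Xa+Yp+Zw,\partial_if)=g_i,\qquad 1\leq i\leq k.
\]
The first $k-1$ of them can be solved algebraically for $p$. The last one then becomes $L_f(a,w)=g'$, where $g'$ is a linear combination of the $g_i$ and $L_f$ has the form \eqref{eq:L}. All coefficients here are rational in $df$ and the $1$-jet of $\theta$ along $f$. By Lemma \ref{lem:linear}, the hypothesis of Proposition \ref{prop:solve} holds as soon as $\Delta(L_{\hat f})\neq0$ at $t=0$. This number is a rational function of a finite jet of $\theta$ at $x$.

To see that this function is defined and nonzero somewhere, take $x=0$ and
\[
\theta=da-\sum_{i<k}p_i\,dt_i+\Big(\sum_{i<k}A_i(t)p_i+B(t)a+b(t)w\Big)dt_k,
\]
with arbitrary $A_i,B,b$. Every matrix inverted above is then $\pm\mathrm{id}$, and $e_i=\partial_{t_i}$. The $t$-plane is an integral manifold, so $\hat f$ is its inclusion, and $L_{\hat f}$ is precisely \eqref{eq:L}. We can therefore arrange that $\Delta(L_{\hat f})\neq0$.

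Hence there are an integer $l$ and a nonzero polynomial $\Phi$ such that Proposition \ref{prop:solve} applies at every $x$ with $\Phi(j^l_x\theta)\neq0$. For fixed $x$ this is an open and dense condition on $\theta$. Imposing it at a countable dense set of points proves part 1.

Part 2 is the standard count of jets, which we include for completeness. A $k$-dimensional submanifold through $x$ is locally a graph over a coordinate $k$-plane, and its $r$-jet at $x$ depends on fewer than $(N-k)\binom{k+r}{k}$ parameters. When this jet is fixed, the $(r-1)$-jet of the pull-back of $\theta$ is a surjective linear function of $j^{r-1}_x\theta$, with values in a space of dimension $kc\binom{k+r-1}{k}$. So the $(r-1)$-jets of systems having such an integral manifold lie in a semialgebraic set of codimension at least
\[
kc\binom{k+r-1}{k}-(N-k)\binom{k+r}{k}\sim\big(k(c+1)-N\big)\frac{r^k}{k!}.
\]
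For large $r$ this exceeds $N$. By Thom's transversality theorem, the jets of a generic $\theta$ avoid that set.
\end{proof}

\begin{Ex}
Three equations in $13$ variables never have a regular integral $3$-frame, since that requires $N\geq15$. Nevertheless, a generic smooth system of this size has $3$-dimensional integral manifolds through every point of a dense open set, and it has none of dimension $4$.
\end{Ex}

\section{Arbitrary smooth systems}\label{sec:all}

We now drop all genericity assumptions. Our strategy is a dichotomy between high and low rank, in the spirit of the regularization of polynomial systems by Schmidt, \cite{Sc}, and Ananyan and Hochster, \cite{AH}. If there is a regular integral $k$-frame, Proposition \ref{prop:solve} applies. If there is none, we shall solve some of the equations by ordinary differential equations, at a cost of about $2k$ dimensions per equation.

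We use the dimension theory of semialgebraic sets, \cite{BCR}, and the following consequence of semialgebraic choice.

\begin{lemma}\label{lem:select}
Let $T\subset\R^a\times\R^b$ be semialgebraic, and let $g:\Omega\to\R^a$ be a smooth map on a nonempty open set, with values in the projection of $T$. Then $g$ has a smooth lift to $T$ on some nonempty open subset of $\Omega$.
\end{lemma}

\begin{proof}
The projection has a semialgebraic section over its image. The image is a finite union of embedded submanifolds, on each of which the section is smooth. Their preimages under $g$ are finitely many locally closed sets covering $\Omega$, so one of them has an interior point.
\end{proof}

Fix a point, and write $V=H$, $n=\dim V$ and $I=(\R^c)^*$. Each $\lambda\in I$ gives a skew map $\omega_\lambda:V\to V^*$, $v\mapsto\lambda\circ d\theta(v,\cdot)$. The \emph{joint rank} of a subspace $W\subset I$ is
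\[
\rk W=\codim\bigcap_{\lambda\in W}\ker\omega_\lambda=\dim\sum_{\lambda\in W}\im\omega_\lambda .
\]
We view a $j$-frame as a linear map $e:\R^j\to V$. Up to sign, the transpose of its polar map is
\[
\pi_e:\R^j\otimes I\to V^*,\qquad u\otimes\lambda\mapsto\omega_\lambda(eu).
\]
Call $R(e)=\ker\pi_e$ the space of \emph{relations} of $e$. Thus $e$ is regular if and only if $R(e)=0$. If $e$ is integral, the vectors that extend it to an integral $(j+1)$-frame form a subspace of dimension
\begin{equation}\label{eq:polar}
n-jc+\dim R(e).
\end{equation}

\begin{proposition}\label{prop:rank}
If there is no regular integral $k$-frame at the point, then there is a subspace $W\subset I$, of some dimension $\rho\geq1$, with
\[
\rk W\leq\rho\,(2k-2+2c^2).
\]
\end{proposition}

\begin{proof}
Let $j$, $1\leq j\leq k$, be the least integer for which there is no regular integral $j$-frame. Let $\mathcal Y$ be the set of integral $j$-frames whose first $j-1$ vectors form a regular frame. It is nonempty. By \eqref{eq:polar} it is obtained by repeatedly taking open subsets of vector bundles, and
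\begin{equation}\label{eq:dimY}
\dim\mathcal Y=\sum_{l=0}^{j-1}(n-lc).
\end{equation}
We shall compare this with a count in which the vectors involved in a relation are chosen first.

\emph{Step 1: an adapted basis.} Let $e\in\mathcal Y$. Then $R(e)\neq0$ and $R(e)\cap(\R^{j-1}\otimes I)=0$. Hence contraction with the last coordinate function of $\R^j$ maps $R(e)$ injectively into $I$, and $\dim R(e)\leq c$. Choose a nonzero relation. Let $f$ be its rank as a tensor, and let $F\subset\R^j$ be the $f$-dimensional subspace such that it lies in $F\otimes I$. Put
\[
\delta=\dim\big(R(e)\cap(F\otimes I)\big).
\]
Both $f$ and $\delta$ lie between $1$ and $c$.

Choose $j-f$ standard basis vectors $\epsilon_i$, $i\in T$, spanning a complement to $F$. By discarding them one at a time we construct a flag $\R^j=F_j\supset\cdots\supset F_f=F$, where $F_l$ is spanned by $F$ and the vectors not yet discarded. Let $\delta_l=\dim(R(e)\cap(F_l\otimes I))$. If $\delta_l>\delta$, some relation in $F_l\otimes I$ has a nonzero component along one of the remaining $\epsilon_i$. We discard that vector, so that $\delta_{l-1}<\delta_l$. If $\delta_l=\delta$ we discard any of them. It follows that $\delta_l\leq\max(\delta,\,c-(j-l))$, and so
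\begin{equation}\label{eq:deltas}
\sum_{l=f}^{j-1}\delta_l\leq\delta(j-f)+\binom c2.
\end{equation}
The subspace $F$ has a unique basis of the form $\epsilon_m+\sum_{i\in T}g_{mi}\epsilon_i$, $m\notin T$. Complete it by the $\epsilon_i$, $i\in T$, in the order given by the flag, and let $e'$ be the frame formed by the values of $e$ on this basis. Then $e'$ is integral, and its first $l$ vectors have a space of relations of dimension $\delta_l$ for $l\geq f$. We recover $e$ from $e'$, the ordered set $T$, and the $f(j-f)$ numbers $g_{mi}$.

\emph{Step 2: counting dimensions.} Call a $\delta$-dimensional subspace $R\subset\R^f\otimes I$ \emph{special} if it contains a tensor of rank $f$, and if contraction with some $\alpha\in(\R^f)^*$ maps it injectively into $I$. Let $\mathcal Z_{f,\delta}\subset V^f$ be the semialgebraic set of $f$-frames whose space of relations is special of dimension $\delta$. By Step 1, the first $f$ vectors of $e'$ belong to $\mathcal Z_{f,\delta}$.

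There are finitely many possibilities for $f$, $\delta$, the $\delta_l$ and the ordered set $T$. By \eqref{eq:polar}, for at least one possibility satisfying \eqref{eq:deltas}, the set $\mathcal Z_{f,\delta}$ is nonempty and
\[
\dim\mathcal Y\leq f(j-f)+\dim\mathcal Z_{f,\delta}+\sum_{l=f}^{j-1}(n-lc+\delta_l).
\]
Together with \eqref{eq:dimY} this gives
\[
fn-\dim\mathcal Z_{f,\delta}\leq(f+\delta)(j-f)+c\binom f2+\binom c2.
\]
The map $e\mapsto R(e)$ sends $\mathcal Z_{f,\delta}$ to a Grassmannian of dimension at most $\delta fc$. Its fiber over $R$ lies in the linear space
\[
K(R)=\{e\in V^f:\pi_e(R)=0\}.
\]
Put $\rho=\max(f,\delta)$, so that $1\leq\rho\leq c$. We conclude that some special $R$ satisfies
\begin{align*}
\codim K(R)&\leq(f+\delta)(j-f)+c\binom f2+\binom c2+\delta fc\\
&\leq2\rho(k-1)+\tfrac32c\rho^2+\tfrac12c^2\ \leq\ \rho\,(2k-2+2c^2).
\end{align*}

\emph{Step 3: the subspace $W$.} Let $r=\sum_{i=1}^fu_i\otimes\lambda_i\in R$ have rank $f$. Then the $u_i$ are a basis of $\R^f$, and the $\lambda_i$ span a subspace $W_1$ of dimension $f$. The linear map $e\mapsto\pi_e(r)=\sum\omega_{\lambda_i}(eu_i)$ on $V^f$ vanishes on $K(R)$ and has image $\sum\im\omega_{\lambda_i}$. Hence $\rk W_1\leq\codim K(R)$.

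Next let $W_2$, of dimension $\delta$, be the image of $R$ under contraction with $\alpha$. For $v\in V$, the frame $u\mapsto\alpha(u)v$ belongs to $K(R)$ if and only if $\omega_\lambda v=0$ for all $\lambda\in W_2$. Hence $\rk W_2\leq\codim K(R)$. One of $W_1$ and $W_2$ has dimension $\rho$, and we take it as $W$.
\end{proof}

Recall that the \emph{Cauchy characteristics} of independent 1-forms $\eta^1,\ldots,\eta^\rho$ are the vectors $v$ such that, for each $i$, $\eta^i(v)=0$ and $d\eta^i(v,\cdot)$ lies in the span of $\eta^1,\ldots,\eta^\rho$. Where they have constant rank they form an involutive distribution, \cite[Chapter II, \S2]{BCG}. Its leaves are integral manifolds of the $\eta^i$, and no analyticity is needed.

\begin{theorem}\label{thm:all}
Every smooth system of $c$ one-forms in $N$ variables is $k$-integrable, provided that
\[
N\geq(2c+1)k+2c^2(c+1).
\]
In particular, it is $k$-integrable for $1\leq k\leq\lfloor N/(2c+1)\rfloor-c(c+1)$.
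\end{theorem}

\begin{proof}
Put $m=2k+2c(c+1)$, so that the hypothesis reads $N\geq k+cm$. We prove by induction on $c'\leq c$ that any $c'$ one-forms in $N\geq k+c'm$ variables are $k$-integrable. This is clear for $c'=0$.

Work in an arbitrary nonempty open set, which we are free to shrink. We may assume that the forms have constant rank. If they are dependent, we discard a redundant one and use the induction hypothesis. So let them be independent. If there is a regular integral $k$-frame at some point, Proposition \ref{prop:solve} finishes the proof.

Otherwise Proposition \ref{prop:rank} gives a subspace $W$ at every point. In a local frame of $H$, its conclusion is a semialgebraic condition on the coefficients of $d\theta|_H$ and the orthogonal projection onto $W$. By Lemma \ref{lem:select} we may assume that $W$ has constant dimension $\rho\geq1$ and a smooth basis $\lambda_1,\ldots,\lambda_\rho$. Let $\eta^i=\lambda_i\circ\theta$. Then $d\eta^i|_H=\lambda_i\circ d\theta|_H$.

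Every $v\in H$ with $d\eta^i(v,\cdot)=0$ on $\R^N$, for all $i$, is a Cauchy characteristic of the $\eta^i$. Membership in $H$ imposes $c'$ conditions on $v$. The vanishing of the $d\eta^i(v,\cdot)$ on $H$ imposes $\rk W$ more, and their vanishing on a complement of $H$ imposes at most $\rho c'$ more. The Cauchy characteristics therefore have codimension at most
\[
c+\rho(2k-2+2c^2)+\rho c\leq\rho m
\]
in $\R^N$. After shrinking they have constant rank, and we obtain a foliation by integral manifolds of the $\eta^i$ of dimension at least
\[
N-\rho m\geq k+(c'-\rho)m.
\]
Complete the $\eta^i$ to a local basis of the system, and restrict the additional $c'-\rho$ forms to the leaves as in Remark \ref{rem:leaves}. The induction hypothesis applies to them.

The last assertion follows from $2c^2(c+1)\leq(2c+1)c(c+1)$.
\end{proof}

By part 2 of Theorem \ref{thm:generic}, the coefficient $2c+1$ cannot be replaced by a number smaller than $c+1$. The following example shows one reason why our method does not reach that value.

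\begin{Ex}
Take the real and imaginary parts of the holomorphic contact form on $\C^{2m+1}$, so that $c=2$ and $N=4m+2$. A frame is regular exactly when its vectors are independent over $\C$. Regular integral frames therefore have at most $m$ vectors, about $N/4$, whereas \eqref{eq:count} allows about $N/3$. Larger integral manifolds exist, namely the complex Legendrian submanifolds. But every integral manifold of dimension greater than $m$ has complex lines in its tangent spaces, and so finding one involves equations of Cauchy--Riemann type.
\end{Ex}

\subsection{Forms of higher degree}

In higher degree there is no Darboux theorem to iterate, but a similar dichotomy is available. The \emph{strength} of a complex alternating $q$-form $\psi$ on a vector space is the least $s$ such that $\psi=\sum_{i=1}^s\alpha_i\wedge\beta_i$ with all factors of positive degree. We use the universality theorem of Bik, Danelon, Draisma and Eggermont, \cite{BDDE}, in the case of exterior powers: given $q\geq2$ and $M$, there is an $s$ such that, for every $N$ and every $q$-form $\psi$ on $\C^N$ of strength greater than $s$, each $q$-form on $\C^M$ is the pull-back of $\psi$ by a linear map.

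\begin{theorem}\label{thm:higher}
For all $c,p,k\geq1$ there is an $N_0$ such that every smooth system of $c$ forms, of degrees between $1$ and $p$, in $N\geq N_0$ variables is $k$-integrable.
\end{theorem}

\begin{proof}
We use induction on $p$, the case $p=1$ being Theorem \ref{thm:all}. Let $p\geq2$. By Remark \ref{rem:leaves} the forms can be treated one at a time, so consider a single $p$-form $\varphi$ and put $\psi=d\varphi$. It is enough to show that, for each $K\geq p$, the form $\psi$ is $K$-integrable when $N$ is large in terms of $p$ and $K$. Indeed, along the resulting leaves $\varphi$ is closed, and so it is locally the differential of a $(p-1)$-form depending smoothly on the parameters. For large $K$ the induction hypothesis applies to that form.

Call a $j$-tuple of vectors at a point, viewed as a linear map $e$ on $\R^j$, \emph{good} if $e^*\psi=0$ and the map $v\mapsto e^*(\iota_v\psi)$ is onto $\Lambda^p(\R^j)^*$. Define good complex tuples in the same way. Subtuples of a good tuple are good, and the vectors of a good $K$-tuple are independent. The good complex $j$-tuples form a Zariski open subset of a vector bundle, defined over $\R$, over the variety of good complex $(j-1)$-tuples. By induction on $j$, the real ones are Zariski dense among them. The same description shows that a good real tuple extends to a smooth field of good tuples.

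The form $\sum_{|A|=p}dq_A\wedge dt^A$, where $A$ runs over increasing multi-indices in $\{1,\ldots,K\}$, has the good tuple $(\partial_{t_1},\ldots,\partial_{t_K})$. By universality there is an $s=s(p,K)$ such that a good complex $K$-tuple, and hence a good real one, exists wherever $\psi$ has strength greater than $s$.

Work in an arbitrary nonempty open set, and suppose first that the strength is at most $s$ throughout. By Lemma \ref{lem:select} we can write, on a smaller open set, $\psi=\sum_{i=1}^s\alpha_i\wedge\beta_i$ with smooth complex forms satisfying
\[
1\leq\deg\alpha_i\leq\lfloor(p+1)/2\rfloor\leq p-1.
\]
The induction hypothesis applies to the $2s$ real and imaginary parts of the $\alpha_i$, and $\psi$ vanishes on their integral manifolds.

In the remaining case there is a smooth field $e$ of good $K$-tuples near some point. At each nearby point $x$ we construct a formal solution of $f^*\psi=0$ in $t\in\R^K$. We start from $f=x+\sum t_ie_i$, for which $f^*\psi=O(t)$. Suppose that $f^*\psi=O(t^r)$ with $r\geq1$. Its part of degree $r$ is closed, and so equals $dg$ for a $p$-form $g$ with homogeneous coefficients of degree $r+1$. Choose $v$, homogeneous of degree $r+1$, with $e^*(\iota_v\psi_x)=-g$. Then
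\[
(f+v)^*\psi=f^*\psi+d\big(f^*\iota_v\psi\big)+O(t^{2r})=O(t^{r+1}).
\]
In the limit $\hat f^*\varphi$ is formally closed, say $\hat f^*\varphi=-d\hat\beta$. Using the radial homotopy operator and a smooth right inverse of $v\mapsto e^*(\iota_v\psi)$, all coefficients depend smoothly on $x$ and on the parameters.

Following \cite[\S3.4.1]{G86}, consider the operator $P(f,\beta)=f^*\varphi+d\beta$. Its linearization is
\[
(v,\gamma)\mapsto f^*\iota_v\psi+d\big(f^*\iota_v\varphi+\gamma\big).
\]
For $1$-jets of $f$ near that of $\hat f$, we obtain a right inverse by solving $f^*\iota_v\psi=g$ algebraically and putting $\gamma=-f^*\iota_v\varphi$. Let $x$ vary in an affine subspace complementary to the span of $e$, and apply Lemma \ref{lem:NM} as in the proof of Proposition \ref{prop:solve}. This gives a foliation with $K$-dimensional leaves, on which $\varphi$ is exact and hence $\psi$ vanishes.
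\end{proof}

\section*{Appendix: Inverting a generic underdetermined operator}

Gromov showed that a generic underdetermined linear differential operator has a differential right inverse, by constructing a left inverse of its adjoint, \cite[\S2.3.8]{G86}. Lemma \ref{lem:linear} is the same statement for the particular family \eqref{eq:L}, and we verify it by a count of differential transcendence degrees.

\begin{proof}[Proof of Lemma \ref{lem:linear}]
Regard the $\nu=kc^2+c$ entries of $A_i,B,b$ as differential indeterminates with respect to $\partial_1,\ldots,\partial_k$. Let $\FF$ be the differential field that they generate over $\R$, and let $\cD=\FF[\partial_1,\ldots,\partial_k]$. The formal adjoint of $L$ is
\[
L^*\phi=\Big(-\partial_k\phi-\sum_{i<k}\partial_i(A_i^T\phi)+B^T\phi,\ \ b^T\phi\Big).
\]
Let $\cM$ be the left $\cD$-module with generators $\phi_1,\ldots,\phi_c$ and the $c+1$ relations $L^*\phi=0$. We claim that $\cM=0$.

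Suppose instead that $\phi_l\neq0$ for some $l$. The symmetric algebra of the $\FF$-vector space $\cM$ is an integral domain, to which the $\partial_i$ extend as commuting derivations. Its field of fractions $\mathbb G$ is a differential field, generated over $\FF$ by $\phi_1,\ldots,\phi_c$. Dividing the equations $L^*\phi=0$ by $\phi_l$ expresses the $l$th rows of $B$ and $b$, which have $c+1$ entries in all, in terms of the other entries, $\phi$, and their derivatives. So $\mathbb G$ is generated as a differential field over $\R$ by
\[
\nu-(c+1)+c=\nu-1
\]
elements. This is impossible, because it contains $\nu$ differentially independent elements, \cite[Chapter II]{Ko}.

Since $\cM=0$, there is a matrix $Q$ over $\cD$ with $QL^*=\mathrm{id}$. Taking adjoints gives $LQ^*=\mathrm{id}$. Let $\Delta$ be a common denominator of the coefficients of $Q^*$. The identity $LQ^*=\mathrm{id}$ remains true when smooth functions with $\Delta\neq0$ are substituted for the indeterminates.
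\end{proof}

\begin{thebibliography}{99}

\bibitem{AH}
Ananyan, T., and Hochster, M., Small subalgebras of polynomial rings and Stillman's conjecture, {\it J. Amer. Math. Soc.} {\bf 33} (2020), 291--309.

\bibitem{Bi}
Biermann, O., \"Uber $n$ simultane Differentialgleichungen der Form $\sum X_\mu dx_\mu=0$, {\it Z. Math. Phys.} {\bf 30} (1885), 234--244.

\bibitem{BDDE}
Bik, A., Danelon, A., Draisma, J., and Eggermont, R.H., Universality of high-strength tensors, {\it Vietnam J. Math.} {\bf 50} (2022), 557--580.

\bibitem{BCR}
Bochnak, J., Coste, M., and Roy, M.-F., {\it Real Algebraic Geometry}, Springer, Berlin, 1998.

\bibitem{BCG}
Bryant, R.L., Chern, S.S., Gardner, R.B., Goldschmidt, H.L., and Griffiths, P.A., {\it Exterior Differential Systems}, Springer, New York, 1991.

\bibitem{Ca}
Cartan, \'E., Sur l'int\'egration des syst\`emes d'\'equations aux diff\'erentielles totales, {\it Ann. Sci. \'Ecole Norm. Sup.} (3) {\bf 18} (1901), 241--311.

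\bibitem{G86}
Gromov, M., {\it Partial Differential Relations}, Springer, Berlin, 1986.

\bibitem{G96}
Gromov, M., Carnot--Carath\'eodory spaces seen from within, in {\it Sub-Riemannian Geometry}, Progr. Math. {\bf 144}, Birkh\"auser, Basel, 1996, 79--323.

\bibitem{Ha}
Hamilton, R.S., The inverse function theorem of Nash and Moser, {\it Bull. Amer. Math. Soc.} {\bf 7} (1982), 65--222.

\bibitem{Ko}
Kolchin, E.R., {\it Differential Algebra and Algebraic Groups}, Academic Press, New York, 1973.

\bibitem{Le}
Lewy, H., An example of a smooth linear partial differential equation without solution, {\it Ann. of Math.} {\bf 66} (1957), 155--158.

\bibitem{Pa}
Pansu, P., {\it Submanifolds and differential forms in Carnot manifolds, after M. Gromov and M. Rumin}, lecture notes.

\bibitem{Sc}
Schmidt, W.M., The density of integer points on homogeneous varieties, {\it Acta Math.} {\bf 154} (1985), 243--296.

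\end{thebibliography}

\end{document}
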